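\documentclass[aps,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Universal envelope of the frequency comb of a parametrically-driven
Duffing oscillator with an added ac signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Here we derive the law obeyed by the wings of the frequency comb that a
parametrically-driven Duffing oscillator produces when an ac signal is added.
We prove that every periodic response of the averaged equations has infinitely
many teeth, and that the far teeth are given by finitely many geometric
sequences of one common height. This height has a closed form, which contains
neither the damping nor the signal amplitude. The law holds at any damping,
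pump and signal strength. It distinguishes the weak comb from the strong one,
and it implies that, to first order, symmetry breaking cannot narrow the comb.
We further obtain the teeth at strong pumping from the zeros of a Bessel
function, and we give an explicit window of signal amplitudes in which the
width of the comb, counted in teeth, grows as the inverse detuning. We also
prove that the law carries over to the oscillator without averaging.
\end{abstract}
\maketitle

\section{Introduction}
Driven nonlinear systems close to a bifurcation respond strongly to weak
signals, as Wiesenfeld and McNamara showed in 1985 \cite{WM}. Soon afterwards,
Bryant and Wiesenfeld \cite{BW} found that a near-resonant signal delays a
period doubling and fills the spectrum with closely spaced peaks. Spectra of
this kind are now called frequency combs. In mechanical systems they were
predicted by Cao \textit{et al.} \cite{Cao} and observed in resonators with
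coupled modes \cite{Ganesan,Czaplewski}.

In 2020, Batista and Lisboa de Souza \cite{BS} found that one mode is enough.
They integrated numerically a parametrically-driven Duffing oscillator with a
signal detuned by $\delta$ from half the pump frequency. They observed a weak
comb of spacing $2\delta$ and, after a symmetry-breaking bifurcation, a strong
comb of spacing $\delta$. Ochs \textit{et al.} \cite{Ochs} later measured a
single-mode comb caused by negative friction, and Batista, Mishra and Ganesan
\cite{BMG} recently related the combs of a van der Pol-Duffing oscillator to
its bifurcations. Two close tones can make a bistable resonator jump between
its branches \cite{Kumar}, and such jumps have been used to generate hundreds
of lines \cite{Magnon}.

Much less is known about the heights of the teeth. Linear theory gives the
signal and the idler \cite{B23}. The nonlinear formulas that we know for
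single Duffing modes are obtained from conservative autonomous orbits
\cite{MD,ZD,Ochs,Chachiyo}, which can be integrated by quadrature. The combs
of Ref.~\cite{BS} are damped and non-autonomous even in the rotating frame,
and no such orbit is available.

In this article we determine the wings of these combs for all parameter
values. In the simplest case, the amplitude of the $n$th tooth on one side of
the comb is
\begin{equation}
r_n\sim r_*\,e^{-\lambda |n|},\qquad
r_*=4\omega|\delta|\sqrt{\frac{2}{3\alpha F_p}},
\label{eq:intro}
\end{equation}
while the other side is smaller by a factor $O(|n|^{-3})$. Here $F_p$ and
$2\omega$ are the amplitude and frequency of the pump, and $\alpha$ is the
Duffing coefficient. Damping and signal amplitude change only the slope
$\lambda$. In general the wings are a superposition of finitely many such
sequences (Theorem~\ref{th:main}). We then compute $\lambda$ at strong pumping
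(Theorem~\ref{th:bessel}), find its order of magnitude at small detuning
(Theorem~\ref{th:broad}), and remove the averaging approximation
(Theorem~\ref{th:full}). We use the idea, familiar from the work of Frisch and
Morf \cite{FM}, that spectral tails are set by singularities in complex time.
The main task is to prove that the nearest singularities exist, are finite in
number, and are all of one form. All our results are analytical.

\section{The oscillator model and its averaged equation}
\label{sec:model}
The model of Ref.~\cite{BS}, called there the Duffing amplifier, is
\begin{equation}
\ddot x=-\gamma\dot x-x-\alpha x^3+F_p\cos(2\omega t)\,x
+F_s\cos[(\omega+\delta)t+\varphi_0].
\label{eq:full}
\end{equation}
We take $\gamma,\alpha,F_p,F_s,\omega>0$ and $\delta\ne0$, and we define
\begin{equation}
\kappa=\frac{2\gamma\omega}{F_p},\quad
\mu=\frac{2(1-\omega^2)}{F_p},\quad
\nu=\frac{4\omega\delta}{F_p},\quad
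h=F_s\sqrt{\frac{6\alpha}{F_p^3}},\quad
\varepsilon=\frac{F_p}{4\omega^2}.
\end{equation}
The fast phase is $\psi=\omega t$. The slow time $s$ is defined by
$\nu s=\delta t+\varphi_0$, so that $ds/d\psi=\varepsilon$, and a prime
denotes $d/ds$. We introduce the complex amplitude $z$ through
$x-i\dot x/\omega=\sqrt{2F_p/(3\alpha)}\;ze^{i\psi}$. With
$\hat x=\re(ze^{i\psi})$, Eq.~\eqref{eq:full} is exactly
\begin{equation}
z'=ie^{-i\psi}\Big[i\kappa(ze^{i\psi}-\bar ze^{-i\psi})+2\mu\hat x
+\tfrac83\hat x^3-4\hat x\cos2\psi-2h\cos(\psi+\nu s)\Big].
\label{eq:exact}
\end{equation}
Averaging over $\psi$ gives the slow equations of Ref.~\cite{BS} in the form
\begin{equation}
z'=-\kappa z+i(\mu+|z|^2)z-i\bar z-ihe^{i\nu s}.
\label{eq:avg}
\end{equation}
Without the signal, $z=0$ is parametrically unstable when $\kappa^2+\mu^2<1$.

By a \emph{response} we mean a periodic solution of Eq.~\eqref{eq:avg}, stable
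or not. Its least period is $2\pi m/|\nu|$ for an integer $m\ge1$, so
subharmonic responses are included. We write
\begin{equation}
z(s)=\sum_{n}z_ne^{in\varpi s},\qquad \varpi=|\nu|/m,\qquad \Delta=|\delta|/m.
\end{equation}
The tooth at frequency $\omega+n\Delta$ has amplitude
$r_n=\sqrt{2F_p/(3\alpha)}\,|z_n|$. Following Ref.~\cite{BS}, we call a
response with $m=1$ a \emph{weak comb} if $z(s+\pi/|\nu|)=-z(s)$, so that only
odd teeth occur, and a \emph{strong comb} otherwise.

Responses always exist. Equation~\eqref{eq:avg} reads
$z'=-\kappa z+i\,\partial H/\partial\bar z$, with
\[
H(z,s)=\tfrac12|z|^4+\mu|z|^2-\re z^2-2h\re(ze^{-i\nu s}).
\]
Along a solution, $H'=-2\kappa|z|^4+O(1+|z|^2)\le-2\kappa H+C$. Hence all
responses lie in one bounded set, which can be chosen independent of $\nu$ for
$|\nu|\le1$. For large $H_0$ the set $H(z,0)\le H_0$ is a topological disc.
Since $H(-z,s+\pi/|\nu|)=H(z,s)$, the flow over half a period followed by
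$z\mapsto-z$ maps this disc into itself. Brouwer's theorem then gives a weak
comb for all parameter values.

\section{The Duffing amplifier in complex time}
\label{sec:complex}
Let $z$ be a response. It is holomorphic in a maximal strip $|\im s|<\tau$,
with $0<\tau\le\infty$. So is $w(s)=\overline{z(\bar s)}$, and
\begin{subequations}\label{eq:sys}
\begin{align}
z'&=-(\kappa-i\mu)z+iw(z^2-1)-ig_+,\label{eq:z}\\
w'&=-(\kappa+i\mu)w-iz(w^2-1)+ig_-,\label{eq:w}
\end{align}
\end{subequations}
where $g_\pm=h_\pm e^{\pm i\nu s}$ and $h_+=h_-=h$. In Lemmas~\ref{lem:local}
and \ref{lem:persist} we also allow $\kappa=0$, arbitrary complex $h_\pm$, and
solutions in which $w$ is unrelated to $\bar z$.

We first bound $M(y)=\max_{|\im s|\le y}|z|$, which is also the maximum of
$|w|$ on that strip. We use a doubling argument of the kind found in
Wiman-Valiron theory \cite{Hayman}.

\begin{lemma}\label{lem:growth}
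There is $C_0$, depending only on upper bounds for $\kappa,|\mu|,|\nu|$, such
that
\begin{equation}
M(y)\le\max\Big\{C_0\big(1+he^{|\nu|y}\big),\ \frac{12}{\tau-y}\Big\},
\qquad 0\le y<\tau.
\label{eq:growth}
\end{equation}
\end{lemma}
\begin{proof}
Let $M=M(y)\ge C_0(1+he^{|\nu|y})$ and $y+6/M<\tau$. We claim that
$M(y+6/M)>2M$ if $C_0$ is large. Suppose not, and take a point with
$|\im s|\le y$ and $|z|=M$. Cauchy's inequalities give $|z'|\le M^2/3$ and
$|z''|\le M^3/9$ there, while $|g_\pm|\le M/C_0$. Let $o(1)$ refer to
$C_0\to\infty$. Equation~\eqref{eq:z} gives $|w|\le\frac13+o(1)$. Its
derivative,
\[
iw'(z^2-1)=z''+(\kappa-i\mu)z'+ig_+'-2iwzz',
\]
gives $|w'|\le[\frac13+o(1)]M$. But Eq.~\eqref{eq:w} gives
$|w'|\ge[\frac89-o(1)]M$. This contradiction proves the claim.

Take also $e^{6|\nu|/C_0}\le2$, and suppose that Eq.~\eqref{eq:growth} fails
at $y_0$. Set $y_{k+1}=y_k+6/M(y_k)$. By induction the claim applies at every
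$y_k$, with $M(y_k)\ge2^kM(y_0)$ and $y_k<y_0+12/M(y_0)<\tau$. Then $z$ is
unbounded on a closed substrip, which is impossible.
\end{proof}

\begin{lemma}\label{lem:finite}
Every response has $\tau<\infty$.
\end{lemma}
\begin{proof}
If $\tau=\infty$, then $|z_n|\le M(y)e^{-|n|\varpi y}$ and
Eq.~\eqref{eq:growth} show that $z_n=0$ for $|n|>m$. Thus $z$ is a nonzero
trigonometric polynomial. Measure frequencies in units of $\nu$, so that $g_+$
has frequency $1$. Let $k_-\le k_+$ be the extreme frequencies of $z$; they
lie in $[-1,1]$. We compare terms in Eq.~\eqref{eq:z}.

Suppose that $k_-=k_+=k$. A constant cannot balance $g_+$, so $k\ne0$. The
term $-iw$ has frequency $-k$ and can only cancel against $g_+$. The remaining
terms give $ik\nu=-\kappa+i(\mu+|z|^2)$, contrary to $\kappa>0$.

Suppose that $k_-<k_+$. The lowest frequency of $z^2w$ is $2k_--k_+<k_-$. Only
$w$, whose lowest frequency is $-k_+$, can cancel it, so $k_-\ge0$. The
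negative frequency $-k_+$ of $w$ must in turn be cancelled by $z^2w$. This
forces $k_-=0$ and $z=b+\tilde z$, where $b=\pm1$ and $\tilde z$ has positive
frequencies only. For real $s$ we now have
$w(z^2-1)=(b+\overline{\tilde z})(2b\tilde z+\tilde z^2)$. If the lowest
frequency $k$ of $\tilde z$ were less than $k_+$, the negative frequency
$k-k_+$ would occur in this term and in no other. So $\tilde z$ is a single
exponential. The mean of Eq.~\eqref{eq:z} is then
$\kappa-i\mu=2i|\tilde z|^2$, again contrary to $\kappa>0$.
\end{proof}

We next describe solutions for which $z$ is large and $w$ is close to
$b=\pm1$. We use regularizing variables, as is customary for equations of
Painlev\'e type \cite{FH,Kecker}:
\begin{equation}
z=1/\xi,\qquad w=b+\xi q.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $\kappa,|\mu|,|\nu|,|g_\pm(s_1)|,|q(s_1)|\le B$, and that
$\xi_1=\xi(s_1)$ is sufficiently small in terms of $B$. Then there is a point
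$s_*=s_1-ib\xi_1+O(\xi_1^2)$ such that the solution continues holomorphically
to the disc $|s-s_*|<20|\xi_1|$, cut along any radius that avoids $s_1$. As
$X=s-s_*\to0$, uniformly up to both sides of the cut,
\begin{equation}
\begin{aligned}
z&=ib/X+\mathrm{const}+O(X\ln X),\\
w&=P_2(X)+ibR\,X^2\ln X+O(X^3\ln X),
\end{aligned}
\label{eq:local}
\end{equation}
where $P_2$ is a polynomial of degree at most two, $P_2(0)=b$, and
\begin{equation}
R=2\kappa(i\kappa-\mu)+b\,(2\kappa-i\nu)\,g_-(s_*).
\label{eq:R}
\end{equation}
The point $s_*$ depends analytically on the parameters and on the data at
$s_1$.
\end{lemma}
\begin{proof}
With $q_0(s)=i\kappa-\mu+bg_-(s)$, Eqs.~\eqref{eq:sys} become
\begin{equation}
\begin{aligned}
\xi'&=-ib+(\kappa-i\mu-iq)\xi+i(w+g_+)\xi^2,\\
\xi q'&=-ib(q-q_0)-2\kappa\xi q-i(w+g_+)\xi^2q.
\end{aligned}
\label{eq:chart}
\end{equation}
Put $p=q-q_0(s)$ and $\xi=\xi_1e^\sigma$, and take $\sigma$ as the independent
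variable. Then
\begin{equation}
\frac{ds}{d\sigma}=ib\xi+\xi^2\Phi_1(s,\xi,p),\qquad
\frac{d}{d\sigma}\,\frac p\xi=\Phi_2(s,\xi,p),
\label{eq:sigma}
\end{equation}
with $\Phi_2(s,0,0)=-ib(q_0'+2\kappa q_0)$. Initially $|p|\le4B$. The
functions $\Phi_1,\Phi_2$ are holomorphic and bounded by some $C(B)$ for
$|s-s_1|\le1$, $|p|\le160B+1$ and small $\xi$.

Let $\Pi$ be the half-strip $\re\sigma<\ln40$, $|\im\sigma|<4\pi$. We
integrate along the segment from $0$ to $\sigma\in\Pi$. As long as the above
bounds hold,
\[
|p|\le|e^\sigma|\,(4B+C|\xi_1\sigma|)\le160B+O(\xi_1),\qquad s-s_1=O(\xi_1).
\]
For small $\xi_1$ the bounds therefore never fail, and the solution is
holomorphic on all of $\Pi$. As $\re\sigma\to-\infty$, $s$ tends to a limit
$s_*$, and $s-s_*=ib\xi\,[1+O(\xi)]$. The convergence is uniform in the data,
so $s_*$ is analytic in them.

The map $\sigma\mapsto\ln[(s-s_*)/(ib\xi_1)]$ equals $\sigma+O(\xi_1)$ and has
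derivative $1+O(\xi_1)$. It is thus injective on the convex set $\Pi$. By
Rouch\'e's theorem its image contains all points with real part below $\ln20$
and imaginary part between $-3\pi$ and $3\pi$. Inverting it gives the solution
on each cut disc.

Equation~\eqref{eq:sigma} gives $p=O(\xi\ln\xi)$ as $\xi\to0$. Since
$R=(q_0'+2\kappa q_0)(s_*)$, we get $\Phi_2=-ibR+O(\xi\ln\xi)$, and a second
integration yields
\[
p/\xi=-ibR\ln\xi+\mathrm{const}+O(\xi\ln\xi).
\]
The first of Eqs.~\eqref{eq:chart} now gives
$\xi=-ibX+\mathrm{const}\cdot X^2+O(X^3\ln X)$. Substituting in $z=1/\xi$ and
$w=b+\xi q_0(s)+\xi^2(p/\xi)$, we obtain Eq.~\eqref{eq:local}.
\end{proof}

We call a singularity of the form \eqref{eq:local} a \emph{pole} of sign $b$,
although it carries logarithmic corrections. The reflection
$(z,w)(s)\mapsto(\overline{w(\bar s)},\overline{z(\bar s)})$ preserves the
form of Eqs.~\eqref{eq:sys}. It turns a pole into a \emph{mirror point}, where
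$w$ diverges and $z$ stays bounded. A response is invariant under this
reflection, so its mirror points are the complex conjugates of its poles.

\begin{lemma}\label{lem:edge}
On the edges $|\im s|=\tau$, a response $(z,w)$ has a finite, nonzero number
of singularities per period. Each is a pole or a mirror point. The response
continues to a wider strip, cut vertically outwards from these points.
\end{lemma}
\begin{proof}
Let $d=\tau-|\im s|$. By Lemmas~\ref{lem:growth} and \ref{lem:finite},
$|z|,|w|\le12/d$ for small $d$. With $Q=zw$, Eqs.~\eqref{eq:sys} give
\begin{equation}
\begin{aligned}
z'&=-(\kappa-i\mu)z+iQz-iw-ig_+,\\
w'&=-(\kappa+i\mu)w-iQw+iz+ig_-,\\
Q'&=-2\kappa Q+i(z^2-w^2)+i(g_-z-g_+w).
\end{aligned}
\label{eq:quad}
\end{equation}
Thus $Q'=O(d^{-2})$, and integration along vertical lines gives $Q=O(1/d)$.
Next consider
\[
E=(z^2-1)(w^2-1)=Q^2-z^2-w^2+1.
\]
The terms of highest order cancel in its derivative, which is
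\[
E'=-2(\kappa-i\mu)(Q^2-z^2)-2(\kappa+i\mu)(Q^2-w^2)
-2ig_+(Qw-z)+2ig_-(Qz-w).
\]
This is $O(d^{-2})$. Altogether,
\begin{equation}
z,\ w,\ Q,\ E=O(1/d).
\label{eq:apriori}
\end{equation}

Let $s_0$ be a singular point of the pair $(z,w)$ on an edge, and approach it
vertically from inside. Suppose that $|Q|\le1/(3d)$ near $s_0$. Gronwall's
inequality, applied to the first two of Eqs.~\eqref{eq:quad}, gives
$z,w=O(d^{-1/3})$. Then $Q=O(d^{-2/3})$ is integrable, and a second
application shows that $z$ and $w$ are bounded. Cauchy's existence theorem
would then continue the solution through $s_0$. So there are points $s_1$ on
the vertical, arbitrarily near $s_0$, at which $|Q|>1/(3d)$.

At these points $z^2+w^2=Q^2+O(1/d)$, so $|z|$ or $|w|$ exceeds $1/(5d)$. By
reflection we may assume that $|z|$ does, along a sequence of such points.
Then $w^2-1=E/(z^2-1)=O(d)$. For one choice of $b$ we therefore have
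\[
d/12\le|\xi_1|\le5d,\qquad q(s_1)=z(w-b)=O(1).
\]
Lemma~\ref{lem:local} applies once $s_1$ is close enough to $s_0$. It gives a
pole $s_*$ with $|s_0-s_*|\le d+2|\xi_1|\le14|\xi_1|$. This pole is not in the
open strip, since $z$ diverges along the segment from $s_1$ to $s_*$. Cut its
disc vertically outwards. The disc meets the open strip in a convex set
containing $s_1$, and there the local solution equals $(z,w)$. All points of
the edge in this disc, except $s_*$, are therefore regular. Hence $s_0=s_*$,
and $s_0$ is isolated on the edge.

The singular set on the edges is closed and discrete, so it is finite in each
period. It is not empty, because $\tau$ is maximal. Compactness gives the
wider strip.
\end{proof}

\begin{lemma}\label{lem:persist}
Let a periodic solution of Eqs.~\eqref{eq:sys} be holomorphic from a
horizontal line $\mathcal L$, included, up to a parallel edge. Suppose that
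its only singularities on the edge are finitely many poles and mirror points
per period. Consider a periodic solution with nearby parameters and a nearby
value at a point of $\mathcal L$. It continues from $\mathcal L$ to a fixed
distance beyond the edge, apart from outward cuts issuing from exactly one
singularity of the same kind near each original one. The positions of these
singularities are real-analytic functions of the data.
\end{lemma}
\begin{proof}
Let $s_0$ be a pole on the edge, and let $s_1$ lie at a small distance $d$
from it on the inner normal. At $s_1$ we have $|\xi|=d+O(d^2)$, and $q$ is
bounded independently of $d$. Fix $d$. Lemma~\ref{lem:local} then applies to
all sufficiently close solutions. It gives one pole near $s_0$, analytic in
the data, whose disc contains $|s-s_0|\le2d$. Mirror points are treated by
reflection. Now move the edge outwards by $d/2$ and remove the discs of radius
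$d$ about the original singularities. For small $d$, the original solution is
holomorphic on the closure of the remaining region. By continuous dependence,
so is the nearby solution. This continuation agrees with each local one,
because their overlap is connected and contains $s_1$.
\end{proof}

\section{Results and discussion}
\label{sec:results}
Let $s_1,\dots,s_J$ be the poles of a response on the two edges, in one
period. Let $b_j$ be their signs and $R_j$ their constants \eqref{eq:R}. We
denote by $\mathcal J_+$ the set of indices of the poles on the lower edge,
and by $\mathcal J_-$ that of the poles on the upper edge. We put
\begin{equation}
\lambda=\varpi\tau,\qquad \theta_j=\varpi\re s_j,\qquad
r_*=\varpi\sqrt{\frac{2F_p}{3\alpha}}=4\omega\Delta\sqrt{\frac{2}{3\alpha F_p}}.
\end{equation}

\begin{theorem}\label{th:main}
Let $\kappa,h>0$, $\mu\in\mathbb R$ and $\nu\ne0$. Every response has
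$0<\lambda<\infty$ and $1\le J<\infty$, and as $n\to+\infty$,
\begin{equation}
r_{\pm n}=r_*e^{-\lambda n}\bigg[\,\Big|\sum_{j\in\mathcal J_\pm}
b_je^{in\theta_j}\Big|+O\Big(\frac{\ln n}{n^2}\Big)\bigg].
\label{eq:law}
\end{equation}
In particular, the comb has infinitely many teeth, and
\begin{equation}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\big(r_n^2+r_{-n}^2\big)e^{2\lambda n}
=J\,r_*^2 .
\label{eq:quant}
\end{equation}
If all the poles belong to $\mathcal J_\pm$, the opposite wing is
\begin{equation}
r_{\mp n}=\frac{2r_*e^{-\lambda n}}{(n\varpi)^3}\bigg[\,\Big|\sum_{j}
b_jR_je^{\mp in\theta_j}\Big|+O\Big(\frac{\ln n}{n}\Big)\bigg].
\label{eq:weakwing}
\end{equation}
For a weak comb, each edge carries an even number of poles.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:finite} and \ref{lem:edge} give the bounds on $\lambda$ and
$J$. The rest is the usual contour argument of singularity analysis
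\cite{FO}. In $z_n=\frac{\varpi}{2\pi}\int ze^{-in\varpi s}ds$, with $n>0$, we
move the contour below the lower edge, leaving a clockwise loop around each
cut. The horizontal part is exponentially smaller than $e^{-\lambda n}$. At a
pole, the term $ib_j/X$ contributes
$\varpi b_je^{-in\varpi s_j}=\varpi b_je^{-in\theta_j}e^{-\lambda n}$. The
constant has no jump across the cut, and the remainder contributes at most
\[
Ce^{-\lambda n}\int_0^{1/2}y|\ln y|\,e^{-n\varpi y}dy
=O(e^{-\lambda n}n^{-2}\ln n).
\]
A mirror point contributes $O(e^{-\lambda n}n^{-3})$, by the second line of
Eq.~\eqref{eq:local}. For $z_{-n}$ we move the contour upwards instead. This
proves Eq.~\eqref{eq:law}. The angles $\theta_j$ on one edge are distinct
modulo $2\pi$, so the cross terms average to zero, and Eq.~\eqref{eq:quant}
follows.

Suppose that all the poles are on the lower edge. That edge then has no mirror
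points. We compute $w_n=\overline{z_{-n}}$ with the same contour. On the cut
$X=-iy$, the value of $ibRX^2\ln X$ on the right minus that on the left is
$-2\pi bRy^2$. The pole $s_j$ therefore contributes
\[
i\varpi b_jR_je^{-in\varpi s_j}\int_0^\infty y^2e^{-n\varpi y}dy
=\frac{2i\varpi b_jR_j}{(n\varpi)^3}\,e^{-in\varpi s_j},
\]
with an error $O(e^{-\lambda n}n^{-4}\ln n)$. The upper edge is treated in the
same way. This proves Eq.~\eqref{eq:weakwing}.

Finally, in a weak comb a pole of sign $b_j$ at $s_j$ has a partner of sign
$-b_j$ at $s_j+\pi/|\nu|$.
\end{proof}

Equation~\eqref{eq:quant} says that the power in the wings, with the
exponential decay removed, is an integer multiple of $r_*^2$. For $J=1$ and
$m=1$ we recover Eq.~\eqref{eq:intro}. On a logarithmic plot, the dominant
wing then approaches a straight line whose value at $n=0$ is $r_*$. As long as
$J=1$, changing $\gamma$ or $F_s$ only turns this line about that point. The
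ratio of opposite teeth is $[2|R_1|+o(1)]/(n\varpi)^3$, so the far wings are
very unequal. A weak comb cannot have $J=1$. If it has $J=2$, the odd teeth of
its dominant wing approach $2r_*e^{-\lambda|n|}$.

We can now follow the comb through a symmetry-breaking bifurcation. By a
pitchfork branch we mean a family of responses $z(s;\eta)$ with $m=1$,
analytic in a real variable $\eta$, whose parameters are even analytic
functions of $\eta$ and which obeys $z(s+\pi/|\nu|;\eta)=-z(s;-\eta)$. The
response at $\eta=0$ is a weak comb.

\begin{corollary}
Along a pitchfork branch,
\begin{equation}
\lambda(\eta)=\lambda(0)-c\,|\eta|+O(\eta^2),\qquad c\ge0.
\label{eq:cusp}
\end{equation}
If $c>0$ and $J=2$ at $\eta=0$, then $J=1$ for all small $\eta\ne0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:persist}, $\lambda(\eta)=\min_j\lambda_j(\eta)$, where the
functions $\lambda_j=|\nu\im s_j|$ are analytic and equal at $\eta=0$. If $j$
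and $k$ are partners, the symmetry gives $\lambda_k(\eta)=\lambda_j(-\eta)$.
The slopes at $\eta=0$ thus come in opposite pairs, and $c$ is the largest of
them. For $J=2$ and $c>0$, one pole is strictly nearer to the real axis than
the other.
\end{proof}

At a nondegenerate pitchfork, $|\eta|$ grows as the square root of the
distance to the bifurcation. Unless $c=0$, the strong comb therefore broadens
with a square-root cusp. This gives a mechanism for the observation in
Ref.~\cite{BS} that the comb is most pronounced after the symmetry breaks.

We now show that $J=1$ occurs for stable combs on an open set of parameters,
and we compute their teeth. The regime is that of strong pumping, in which
$\kappa$, $\mu$ and $h$ are small.

\begin{theorem}\label{th:bessel}
Fix $\nu\notin[0,2]$ with $4/\nu\notin\mathbb Z$. Let
$j_{\beta,1}<j_{\beta,2}<\cdots$ be the positive zeros of the Bessel function
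of the first kind of order $\beta=-2/\nu$. For small $\kappa,h>0$ and small
$|\mu|$, there is an exponentially stable strong comb near $z=1$. It has
$J=1$, and its dominant wing is on the side of the signal. As
$(\kappa,\mu,h)\to0$,
\begin{equation}
e^{-\lambda}=\frac{4h}{\nu^2j_{\beta,1}^2}\,[1+o(1)],
\label{eq:besselrate}
\end{equation}
and for each fixed $n\ge1$ the tooth at $\omega+n\delta$ has amplitude
\begin{equation}
r_*\Big(\frac{4h}{\nu^2}\Big)^{n}\Big[\sum_{k\ge1}j_{\beta,k}^{-2n}+o(1)\Big].
\label{eq:rayleigh}
\end{equation}
\end{theorem}
\begin{proof}
For $\kappa=\mu=h_\pm=0$, the point $(1,1)$ is an equilibrium of
Eqs.~\eqref{eq:sys} with eigenvalues $\pm2i$. Since $2/\nu\notin\mathbb Z$,
the implicit function theorem gives a unique nearby solution of period
$2\pi/|\nu|$, analytic in $(\kappa,\mu,h_+,h_-)$. Let $\mathcal Y(h_+,h_-)$ be
its value at $s=0$. By uniqueness and time translation, its value at $s$ is
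$\mathcal Y(h_+e^{i\nu s},h_-e^{-i\nu s})$. For $h_\pm=h$, uniqueness also
gives $w=\bar z$ on the real axis, so we have a response. Its mean is close to
$1$, so it is a strong comb. Its Floquet multipliers are close to the nonreal
numbers $e^{\pm4\pi i/\nu}$ and are therefore complex conjugate. Their product
is $e^{-4\pi\kappa/|\nu|}<1$, which proves stability.

Put $\zeta=he^{i\nu s}$, so that $g_+=\zeta$ and $g_-=h^2/\zeta$. For a small
fixed $\zeta_0>0$, the response equals $\mathcal Y(\zeta,h^2/\zeta)$ and is
holomorphic on $h\le|\zeta|\le\zeta_0$. On $|\zeta|=\zeta_0$ it converges
uniformly to the solution with $\kappa=\mu=g_-=0$. That limit has $w\equiv1$
and solves the Riccati equation $\nu\zeta\,dz/d\zeta=z^2-1-\zeta$. With
$D=\zeta\,d/d\zeta$ and $z=1-\nu D\Psi/\Psi$, this becomes
$D(D+\beta)\Psi=\zeta\Psi/\nu^2$. Since $\beta>-1$, the product formula for
Bessel functions \cite{Watson} gives
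\[
\Psi={}_0F_1(;1+\beta;\zeta/\nu^2)=\prod_{k\ge1}(1-\zeta/\zeta_k),\qquad
\zeta_k=-\nu^2j_{\beta,k}^2/4.
\]
Hence the limit is
\[
z=1+\nu\sum_{k\ge1}\frac{\zeta}{\zeta_k-\zeta}.
\]
Taking Laurent coefficients on $|\zeta|=\zeta_0$ gives
Eq.~\eqref{eq:rayleigh}. The limit has exactly one singularity in
$|\zeta|\le|\zeta_1|$, namely a pole at $\zeta_1$. We shift $s$ so that
$\zeta=e^{i\nu s}$, and apply Lemma~\ref{lem:persist} with $h_+=1$ and
$h_-=h^2\to0$. It shows that, in the half-plane $|\zeta|>h$, the nearest
singularity of the pair $(z,w)$ is a single pole, at $\zeta=\zeta_1+o(1)$. The
opposite edge carries only its mirror point. Thus $J=1$ and
$he^\lambda\to|\zeta_1|$.
\end{proof}

These combs decay quickly. Broad combs arise when the detuning is small and
the signal forces the amplitude to jump. To state a criterion, we write
\[
\mu+\rho^2+i\kappa=a(\rho)e^{i\vartheta(\rho)},\qquad
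\rho_0=\big(\sqrt{1-\kappa^2}-\mu\big)^{1/2},
\]
with $a>0$ and $0<\vartheta<\pi$. Here $\rho_0$ is the value of $|z|$ for the
parametric oscillation without signal.

\begin{theorem}\label{th:broad}
Let $\kappa^2+\mu^2<1$ and $\mu\ge-\frac12$, and let $h$ lie in the nonempty
window
\begin{equation}
\max_{0\le\rho\le\rho_0}\rho\,[1-a(\rho)]<h<2\rho_0.
\label{eq:window}
\end{equation}
There are positive constants $c,C,\ell_1,\ell_2$, depending only on
$\kappa,\mu,h$, such that for small $|\nu|$ every response satisfies
\begin{equation}
c\,\varpi\le\lambda\le C\,\varpi .
\label{eq:broad}
\end{equation}
Moreover, the mean of $r_n$ over the teeth with
$\ell_1\le|n|\varpi\le\ell_2$ is at least $c\,r_*$.
\end{theorem}
\begin{proof}
Equation~\eqref{eq:avg} reads $z'=i[\mathcal F(z)-he^{i\nu s}]$, with
$\mathcal F(z)=(\mu+|z|^2+i\kappa)z-\bar z$. For $z=\rho e^{i\phi}$,
\[
|\mathcal F|^2=\rho^2\,[a^2+1-2a\cos(2\phi+\vartheta)].
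\]
The level set $\mathcal C=\{|\mathcal F|=h\}$ meets the circle of radius
$\rho$ exactly when $\rho|a-1|\le h\le\rho(a+1)$. The derivative of
$\rho(a+1)$ is $a+1+2\rho^2\cos\vartheta$. It is positive, because
$\cos\vartheta<0$ requires $\rho^2<-\mu\le\frac12$. Also, $a<1$ for
$\rho<\rho_0$, and $\rho(a-1)$ has a positive derivative for $\rho\ge\rho_0$.
By Eq.~\eqref{eq:window}, the admissible radii thus form one interval
$[\rho_1,\rho_2]$, with $\rho_1<\rho_0<\rho_2$. Each interior radius gives
four points, and the four arcs join at $\rho_1$ and $\rho_2$ into one closed
curve. The gradient of $|\mathcal F|$ does not vanish on $\mathcal C$: its
angular part vanishes only at $\rho_1$ and $\rho_2$, where its radial part
does not.

Let $\Theta(l)$ be a continuous argument of $\mathcal F$ as a function of the
counterclockwise arc length $l\in\mathbb R$ on $\mathcal C$. Since
$|\mathcal F|>h$ outside $\mathcal C$ and $\mathcal F\sim|z|^2z$ at infinity,
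$\Theta$ gains $2\pi$ per turn. The sign of $d\Theta/dl$ is that of the
Jacobian of $\mathcal F$. At $\rho=\rho_1$ we have
$z^2=-\rho^2e^{-i\vartheta}$, and the Jacobian is
\[
|ae^{i\vartheta}+\rho^2|^2-|z^2-1|^2=(a-1)(a+1+2\rho^2\cos\vartheta)<0.
\]
So there are $l_1<l_2$ with $\Theta(l_1)>\Theta(l_2)$.

It follows that $\max|z'|\ge c_1$ on the real axis, with $c_1>0$ independent
of $\nu$ and of the response. Otherwise there are responses with
$\mathcal F(z)=he^{i\theta}+o(1)$, uniformly in $\theta=\nu s$. Their normal
projections on $\mathcal C$ give continuous functions $l(\theta)$ with
$\Theta(l(\theta))=\theta+o(1)$. As $\theta$ increases, $l(\theta)$ runs from
$-\infty$ to $+\infty$, so it takes the value $l_1$ and later the value $l_2$.
This gives $\Theta(l_2)\ge\Theta(l_1)-o(1)$, a contradiction.

Responses are uniformly bounded for $|\nu|\le1$ (Sec.~\ref{sec:model}), so
Cauchy's existence theorem gives $\tau\ge c$. If $\tau>2$, take
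$y=\min(\tau/2,1/|\nu|)$. Lemma~\ref{lem:growth} bounds $M(y)$ by a constant,
and Cauchy's inequality gives $c_1\le M(y)/y$. Thus $y$ is bounded, and for
small $|\nu|$ so is $\tau$. This proves Eq.~\eqref{eq:broad}.

For the last statement, take a smooth function $0\le\chi\le1$ that equals $1$
on $[-1,1]$ and vanishes outside $[-2,2]$. Let $T_\ell$ multiply $z_n$ by
$\chi(n\varpi/\ell)$. This is a convolution with a rapidly decaying kernel of
width $1/\ell$ and integral one. In the maximum norm it therefore obeys
\[
\|T_\ell z'\|\le C\ell\,\|z\|,\qquad \|z'-T_\ell z'\|\le C\|z''\|/\ell .
\]
Both $\|z\|$ and $\|z''\|$ are uniformly bounded. For small $\ell_1$ and large
$\ell_2$ we thus get $\|(T_{\ell_2/2}-T_{\ell_1})z'\|\ge c_1/3$. Hence the sum
of $|z_n|$ over $\ell_1\le|n|\varpi\le\ell_2$ is at least $c_1/(3\ell_2)$.
This sum has at most $2\ell_2/\varpi$ terms, so their mean is at least
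$c\varpi$.
\end{proof}

In this window, the number $1/\lambda$ of teeth over which the envelope falls
by a factor $e$ is of the order of $F_p/(\omega\Delta)$. Reducing the detuning
makes the comb denser without shrinking its width in frequency.

Finally, we return to the oscillator without averaging. The classical
averaging theorem \cite{Hale} has an error $O(\varepsilon)$, which exceeds all
teeth beyond $|n|\approx\lambda^{-1}\ln(1/\varepsilon)$. The bounds of
Sec.~\ref{sec:complex} let us reach a power of $1/\varepsilon$. We denote by
$\tilde r_n$ the amplitude of the component $\omega+n\Delta$ in the double
Fourier series of a two-frequency solution of Eq.~\eqref{eq:full}. For
irrational $\delta/\omega$ it is the height of that spectral line.

\begin{theorem}\label{th:full}
Fix $\kappa,\mu,\nu,h$ and a response with no Floquet multiplier of modulus
one. There are $C,K>0$ such that, for small $\varepsilon$,
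Eq.~\eqref{eq:full} has a solution with basic frequencies $\omega$ and
$\Delta$ for which
\begin{equation}
|\tilde r_n-r_n|\le C\varepsilon|n|^K\,r_*e^{-\lambda|n|},\qquad
1\le|n|\le(C\varepsilon)^{-1/K}.
\label{eq:transfer}
\end{equation}
This solution is exponentially stable if the response is.
\end{theorem}
\begin{proof}
Write Eq.~\eqref{eq:exact} and its conjugate as
$Y'=f(Y,s)+\tilde f(Y,s,\psi)$, with $Y=(z,w)$. Here $f$ is the right side of
Eqs.~\eqref{eq:sys}. The function $\tilde f$ is cubic in $Y$, entire in $s$,
and a trigonometric polynomial in $2\psi$ with zero mean. Choose a periodic
$G$ with $\partial_\psi G=\tilde f$. The substitution
$Y=W+\varepsilon G(W,s,\psi)$ gives
$W'=f(W,s)+\varepsilon f_1(W,s,\psi,\varepsilon)$.

Let $Y_0$ be the response and let $0<d\le\tau/2$. We work on
$|\im s|\le\tau-d$ and $|W-Y_0|\le1$, with $\psi$ real. Call a quantity
moderate if it is bounded there by a constant times a power of $1/d$, both
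independent of $d$ and $\varepsilon$. By Eq.~\eqref{eq:apriori},
$\partial_WG=O(d^{-2})$. For small $\varepsilon/d^2$, the substitution is thus
invertible, and $f_1$, $\partial_Wf_1$ and $\partial_W^2f$ are moderate.

Let $P(s)e^{s\Lambda}$ be the Floquet form of the fundamental matrix of the
equation linearized about $Y_0$. A solution of that equation, together with
the induced variation of $Q=zw$, solves the linearization of
Eqs.~\eqref{eq:quad}. Those equations are quadratic, so by
Eq.~\eqref{eq:apriori} their linearization has coefficients
$O(1/(\tau-|\im s|))$. Gronwall's inequality along vertical lines shows that
$P$ is moderate. So is $P^{-1}$, since the Wronskian is $e^{-2\kappa s}$.

Let $\Gamma$ be the Green's function of $d/ds-\Lambda$ on the real line. It
decays exponentially, because no multiplier has modulus one. For $V=W-Y_0$,
let
$\mathcal N[V]=f(Y_0+V)-f(Y_0)-\partial_Wf(Y_0)V+\varepsilon f_1(Y_0+V)$. A
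bounded function $V(s,\psi)$ solves the differential equation along all the
lines $(s+\sigma,\psi+\sigma/\varepsilon)$, $\sigma\in\mathbb R$, if and only
if
\[
V(s,\psi)=\int_{-\infty}^{\infty}P(s)\,\Gamma(\sigma)\,P(s-\sigma)^{-1}\,
\mathcal N[V](s-\sigma,\psi-\sigma/\varepsilon)\,d\sigma .
\]
We solve this in the maximum norm, among continuous functions that are
holomorphic in $s$ and have period $2\pi/\varpi$ in $s$ and $\pi$ in $\psi$.
On a ball of radius $v\le1$, the right side has norm at most
$L(\varepsilon+v^2)$ and Lipschitz constant at most $L(\varepsilon+v)$, where
$L=C_1d^{-K_1}\ge1$. If $8L^2\varepsilon\le1$, there is thus a fixed point of
norm at most $2L\varepsilon$, unique in the ball of radius $1/(4L)$. By
uniqueness, the fixed points for different $d$ agree on $|\im s|\le\tau/2$,
and $w=\bar z$ for real $s$.

We have obtained a solution for which
$(Y-Y_0)/\varepsilon=V/\varepsilon+G$ is moderate. Write its first component
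as $\sum U_{k,n}e^{2ik\psi+in\varpi s}$. We take $d=\tau/(2|n|)$ and shift the
integration in $s$ to an edge of the smaller strip. In the range
\eqref{eq:transfer}, with suitable $C$ and $K$, this gives
\[
|U_{0,n}-z_n|+|U_{-1,-n}|\le C\varpi\,\varepsilon|n|^Ke^{-\lambda|n|}.
\]
Since $\tilde r_n=\sqrt{2F_p/(3\alpha)}\,|U_{0,n}+\overline{U_{-1,-n}}|$,
Eq.~\eqref{eq:transfer} follows. On the real axis, the linearization about $W$
differs from that about $Y_0$ by $O(\varepsilon)$. Gronwall's inequality then
shows that exponential stability is preserved.
\end{proof}

\section{Conclusion}
Here we determined the wings of the single-mode frequency comb discovered
numerically in Ref.~\cite{BS}. Every periodic response of the averaged
equation is an infinite comb. Its far teeth are built from finitely many
geometric sequences, all of height
$r_*=4\omega\Delta\sqrt{2/(3\alpha F_p)}$. In a weak comb these sequences come
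in pairs, and symmetry breaking moves the slopes of a pair in opposite
directions at first order. We also found the slope at strong pumping, a window
of broad combs at small detuning, and an error bound for the original
oscillator.

It is worth comparing these results with the closest earlier ones. For
conservative orbits, including those of the parametric oscillator without
signal \cite{MD} and of quartic potentials \cite{Chachiyo}, the Fourier
components follow from the poles of elliptic functions. There too the
prefactor is a residue. With damping and a detuned signal, the first integral
is lost, and the poles become logarithmic branch points whenever $R\ne0$.
Theorem~\ref{th:main} shows that the residue survives unchanged, while the
logarithm produces the $n^{-3}$ wing.

Logarithmic expansions for the Duffing equation itself were studied by
Fournier, Levine and Tabor \cite{FLT}, who found intricate clusters of
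singularities. A local expansion does not by itself show which singularities a
given solution has. The classification theorems of Refs.~\cite{FH,Kecker},
from which we took the strategy of bounding an auxiliary function, assume
resonance conditions that exclude logarithms. We need no such condition,
because holomorphy in a strip already gives the bound \eqref{eq:apriori}. The
link between jumps and broad combs was noted in Ref.~\cite{Magnon};
Theorem~\ref{th:broad} proves it for the present model, with an explicit
window and matching upper and lower bounds.

Some questions remain open. Our law is asymptotic in $n$, and the tooth at
which it becomes accurate depends on the response. We have not proved that $J$
takes its least value for generic parameters, or that $c>0$ in
Eq.~\eqref{eq:cusp}. We have also not located the symmetry-breaking threshold
or treated chaotic motion. The main prediction can be tested on a measured
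spectrum: for a comb with $J=1$, the extrapolated height of the dominant wing
gives the product $\alpha F_p$, with no knowledge of the damping or of the
signal amplitude.

\end{document}
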